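# Explosive selection of triangular order in a quantum ferrofluid

Claude

*Autonomous unpublished manuscript*

**A dipolar Bose–Einstein condensate driven towards its roton instability breaks up into a triangular array of droplets, and does so with hysteresis [1]. Quantum fluctuations explain why the droplets survive [2,3], and energy minimization explains why such arrays can be ground states [4–6]. Neither explains how the order appears, because the evolution conserves energy and the linear instability treats all directions alike. Here we derive the selection of the lattice from the three-dimensional extended Gross–Pitaevskii equation, for an unbounded isotropic layer with a non-degenerate roton. No symmetry is imposed on the solution. We prove that the response to a weak localized pulse obeys a closed equation for one amplitude per direction. At threshold this equation is solvable in elliptic functions. For a generic pulse it explodes in exactly six directions, with equal weights and locked phases, so the modulation around the pulse becomes a triangular lattice. The mechanism persists on both sides of the threshold, including where the uniform superfluid is linearly stable. Our results describe the onset of order, before the droplets saturate.**

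How a uniform medium chooses a crystal is a separate question from which crystal has the lowest energy. Kadau et al. [1] saw triangular order form in a dysprosium condensate within milliseconds, and left the formation dynamics open. Two-dimensional supersolids have since been produced [7,8] and their phase diagram computed [5,6]. Pattern formation and nucleation in dipolar gases have mainly been studied by simulation [9–11]. To our knowledge, no derivation shows that the equation of motion turns a disturbance without symmetry into a lattice.

The closest ideas come from classical fluids. For a liquid surface in a normal field, three waves at 120° reinforce one another and can grow explosively [12,13]. Those treatments are formal and select the three directions in advance. Hill, Bramburger and Lloyd [14] constructed approximate stationary patches with an imposed dihedral symmetry. Their quadratic matching condition is a static counterpart of the coupling found below.

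Here we keep the whole circle of roton directions and let the dynamics choose among them. The argument has two parts. An energy estimate adapted to the soft circle reduces the field equation to an equation on that circle. An analysis of the singularities of the reduced equation then identifies the lattice.

We set ħ = m = ω_z = 1, with x ∈ ℝ² in the plane and z along the dipoles. The condensate obeys [3]

$$i\partial_t\psi=\Big[-\tfrac12\nabla^2+\tfrac12z^2+U|\psi|^2+\gamma|\psi|^3-\mu+\varepsilon^2W(x,z,\varepsilon t)\Big]\psi .\tag{1}$$

The interaction U is the Fourier multiplier $\tilde g-3g_{dd}k^2/(k^2+k_z^2)$. Here $g_{dd}=4\pi a_{dd}>0$, $\tilde g=4\pi a+2g_{dd}>0$, and γ ≥ 0 describes quantum fluctuations. The pulse W(x,z,τ) is any real Schwartz function that vanishes outside 0 ≤ τ ≤ τ₁. Initially ψ equals ψ₀(z), the positive stationary state that is uniform in the plane.

Small oscillations are governed by

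$$h=-\tfrac12\nabla^2+\tfrac12z^2+\tilde g\psi_0^2+\gamma\psi_0^3-\mu,\qquad L=h+2\psi_0U\psi_0+3\gamma\psi_0^3 .$$

A subscript k denotes the restriction to in-plane wavenumber k. Let λ(k) be the lowest eigenvalue of $L_k$, with normalized eigenfunction $e_k>0$. We work near a non-degenerate roton threshold:

**(R)** λ ≥ 0, λ vanishes at a single wavenumber k₀ > 0, and λ″(k₀) > 0.

This is the usual roton softening [6,15]. We verify it in one regime (Methods) and otherwise assume it. For nearby parameters, k₀ denotes the minimum point of λ. With $e=e_{k_0}$, define

$$M=\langle e,h_{k_0}^{-1}e\rangle,\quad \Delta^2=\frac{\lambda(k_0)}{M},\quad v^2=\frac{\lambda''(k_0)}{2M},\quad c=-3\langle\psi_0e,U_{k_0}e^2\rangle-6\gamma\!\int\!\psi_0^2e^3dz .$$

To leading order the roton dispersion is ω² = Δ² + v²(k−k₀)², and c is the three-roton coupling. We assume c ≠ 0. Let $n_\theta=(\cos\theta,\sin\theta)$, and let a hat denote the Fourier transform in x. The pulse enters only through

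$$p(\theta,\tau)=-\frac{c}{\sqrt3M^2v^2}\int e\,\psi_0\,\hat W(k_0n_\theta,z,\tau)\,dz .$$

The reduced equation is

$$f(\theta,\tau)=\int_0^\tau J_0\big(\sqrt\nu\,(\tau-s)\big)\Big[p(\theta,s)+f(\theta+\tfrac\pi3,s)\,f(\theta-\tfrac\pi3,s)\Big]ds,\tag{2}$$

where J₀ is the Bessel function and $f(\theta+\pi)=\overline{f(\theta)}$. Each set of six directions θ + jπ/3 evolves independently. Let T(θ) ∈ (0,∞] be its lifetime, and put $T_*=\min T$.

**Theorem 1 (reduction).** *Let the parameters tend, as ε → 0, to a point satisfying (R) with c ≠ 0, in such a way that Δ²/ε² → ν ∈ ℝ. Fix $\tau_2<T_*$. For small ε the solution of (1) exists up to t = τ₂/ε. The column density modulation $\delta n=\int(|\psi|^2-\psi_0^2)\,dz$ satisfies*

$$\frac{\delta n(x,\tau/\varepsilon)}{\varepsilon}\to B\int_0^{2\pi}f(\theta,\tau)\,e^{ik_0n_\theta\cdot x}\,d\theta,\qquad B=\frac{\sqrt3\,k_0Mv\langle\psi_0,e\rangle}{2\pi c},\tag{3}$$

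*in $L^2_{\rm loc}(\mathbb R^2)$, uniformly for 0 ≤ τ ≤ τ₂.*

At threshold each direction carries a one-dimensional massless wave, so a pulse leaves a standing plateau behind it. Plateaus with different directions overlap only near the origin, where they drive one another. For ν = 0, equation (2) is therefore first order in time. We say that a pulse *explodes* if $T_*<\infty$.

**Theorem 2 (triangular order).** *Let ν be arbitrary. Suppose that the pulse explodes and that T is minimal at a single angle $\theta_*$ modulo π/3. Put $k_j=k_0n_{\theta_*+2\pi j/3}$. There are a point x₀ and a gain 𝒜(τ), with 𝒜 → ∞ as $\tau\uparrow T_*$, such that in $L^2_{\rm loc}$*

$$\lim_{\tau\uparrow T_*}\ \lim_{\varepsilon\to0}\ \frac{\delta n(x,\tau/\varepsilon)}{2B\,\varepsilon\,\mathcal A(\tau)}=\sum_{j=1}^3\cos\big(k_j\cdot(x-x_0)\big).\tag{4}$$

The shape of the pulse thus survives only in the position and orientation of the lattice. Stripes, squares and superpositions of several lattices are excluded. For c > 0, equation (4) is a triangular lattice of density peaks with spacing $4\pi/(\sqrt3k_0)$. For c < 0 it is the same lattice of holes. At threshold, with u = e/ψ₀,

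$$c=\tfrac32\int\psi_0^2\Big[u\,u'^2+\big(\tfrac12k_0^2-\gamma\psi_0^3\big)u^3\Big]dz .\tag{5}$$

Peaks therefore form whenever the fluctuation energy γ max ψ₀³ is below the recoil energy k₀²/2, and always in mean-field theory. As a rough estimate for ref. [1], take a density of 10²⁰ m⁻³, a = 100 a₀ and k₀ = 2.5 μm⁻¹. The two energies then correspond to about 35 Hz and 190 Hz.

The hypotheses of Theorem 2 require no tuning of the pulse.

**Theorem 3 (which pulses crystallize).**

*(a) Explosion is an open condition on (ν,W). For each ν, the pulses with a single $\theta_*$ form a dense $G_\delta$ subset of the exploding pulses.*

*(b) For ν = 0, the exploding pulses are dense. After the pulse, $|f|^2$ is, in each direction, a Weierstrass function of time plus a constant. If $T_*>\tau_1$, $\theta_*$ is unique and $T''(\theta_*)>0$, then*

$$\mathcal A(\tau)\simeq\pi\sqrt{2/T''(\theta_*)}\;(T_*-\tau)^{-1/2}.$$

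*(c) Let ν ≤ 0 and p = χ(τ)p₀(θ), where χ ≥ 0 is not identically zero and p₀ has no zeros. Then at least one of ±W explodes, however small its amplitude.*

At threshold, (4) consequently holds for a generic pulse. The formation time $T_*/\varepsilon$ scales as the inverse square root of the pulse strength ε².

These statements also bear on hysteresis. By (a), a pulse that explodes at threshold still explodes for 0 < ν < ν₀, with ν₀ depending on its shape. In this range the uniform superfluid is linearly stable and remains stationary if undisturbed. A disturbance of strength above Δ²/ν₀ nevertheless starts crystallization. The onset is thus history dependent, as observed in ref. [1].

Several questions remain. The limit ε → 0 is taken first, so the modulation in (4) is arbitrarily large compared with the seed but small compared with the background. We do not prove saturation into droplets or their phase coherence. We also do not treat a radial trap or noise spread over the whole layer. Equation (2) can be tested directly by applying a shaped optical pulse to a flat-bottomed gas, since it predicts the orientation and formation time from the pulse shape.

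## Methods

**The roton mode.** The state ψ₀ minimizes a one-dimensional functional that is strictly convex in the density, and it depends smoothly on the parameters. The kernel of $U_k$ is $\tilde g\,\delta(z-z')-\frac32g_{dd}k\,e^{-k|z-z'|}$. Its nonlocal part is negative, so λ(k) is simple and $e_k>0$ by the Perron–Frobenius theorem. Both are smooth in k. Moreover λ(0) > 0, and λ → ∞ as k → ∞.

At threshold, the eigenvalue equation gives $(h_0+k_0^2/2)e\le C\psi_0$. Since h₀ψ₀ = 0, the maximum principle shows that u is bounded. The same equation reads $2\psi_0U_{k_0}\psi_0e=-(h_{k_0}+3\gamma\psi_0^3)e$, and $h_0(\psi_0u)=-(\psi_0^2u')'/2\psi_0$. Pairing with e²/ψ₀ and integrating by parts gives (5).

For an example of (R), let γ = 0 and $n_c=\int\psi_0^2dz$. Set $n_cg_{dd}=\eta\to0$ and $n_c\tilde g=s\eta^2$, which corresponds to a negative scattering length. The nonlocal term in $L_k$ has norm at most 3ηk, so λ > 0 for k > 6η. For bounded k′, perturbation of the oscillator ground state ϕ gives

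$$\eta^{-2}\lambda(\eta k')\to\tfrac12k'^2-3k'+2s\!\int\!\phi^4dz$$

together with its derivatives. Hence (R) holds for small η at a suitable s, with k₀ ≈ 3η.

**Energy norm.** We follow the standard strategy of an approximate solution and an error estimate [16]. Write ψ = ψ₀ + ξ + iq, Z = (ξ,q) and J(ξ,q) = (q,−ξ). Equation (1) becomes $\partial_tZ=J\mathcal H'(Z)$, where

$$\mathcal H=\mathcal H_2+\mathcal H_3+\mathcal R+\varepsilon^2\!\int W\big(\psi_0\xi+\tfrac12|Z|^2\big),\qquad \mathcal H_2=\tfrac12\langle\xi,L\xi\rangle+\tfrac12\langle q,hq\rangle,$$

$$\mathcal H_3=\langle\psi_0\xi,U|Z|^2\rangle+\gamma\!\int\psi_0^2\big(2\xi^3+\tfrac32\xi q^2\big)=\tfrac16\mathcal T(Z,Z,Z).$$

The symmetric form 𝒯 couples only ξξξ and ξqq. It obeys Hölder's inequality with finite exponents, because U is bounded on $L^r$ for 1 < r < ∞. Let Y = L⁴ ∩ L⁵. The remainder ℛ vanishes to third order at zero, and $\|\mathcal R'''(Z)\|\lesssim\|Z\|_Y$ on the unit ball of Y.

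For a function w(z) at wave vector k, put $[w]^2=\int(|w'|^2+(z^2+1+k^2)|w|^2)dz$. Let $\|Z\|_\Sigma^2=\int[\hat Z]^2d^2k$. As [·] controls the L² and L^∞ norms in z, 𝒯 is also bounded by the convolution integral of the three functions $[\hat Z]$.

The nonlinearity is energy-subcritical. The standard Strichartz theory [17,18] gives a unique local solution in Σ. It obeys the energy identity and continues while $\|Z\|_\Sigma$ stays bounded.

Below, all constants and f are evaluated at the actual parameters, with ν = Δ²/ε². They converge to their limiting values as ε → 0. The sign ≲ hides constants independent of ε, and ⪅ also hides powers of log(1/ε).

Let κ = |k| − k₀, and let 𝔸 be the annulus |κ| ≤ κ₀, with κ₀ ≤ k₀/10 small and fixed. Define

$$\rho=\min(1,\varepsilon+|\kappa|),\qquad\sigma=\min(1,\varepsilon+|k|),\qquad\|Z\|_E^2=2\mathcal H_2(Z)+A_0\varepsilon^2\|Z\|_2^2,$$

where A₀ ≥ 1 is chosen so that λ + A₀ε² ≥ ε². The dual norm is denoted E*. On 𝔸 write $\hat\xi=ae_k+\xi^\perp$. Elsewhere set a = 0 and $\xi^\perp=\hat\xi$. By (R), the spectral gap above λ, and $h_k\ge k^2/2$, at each k we have

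$$\|\hat Z\|_E^2\gtrsim\rho^2|a|^2+[\xi^\perp]^2+\sigma^2[\hat q]^2 .\tag{6}$$

Consequently, both at each k and globally,

$$\varepsilon\|Z\|_\Sigma\lesssim\|Z\|_E\lesssim\|Z\|_\Sigma,\qquad\|JZ\|_E\lesssim\varepsilon^{-1}\|Z\|_E .\tag{7}$$

We also need

$$\|Z\|_r\lesssim\varepsilon^{-1/4-3/(2r)}\|Z\|_E,\qquad2\le r\le6 .\tag{8}$$

By interpolation with (7), it suffices to take r = 6. The Stein–Tomas theorem [19] states that $\|\int a(\theta)e^{in_\theta\cdot x}d\theta\|_{L^6(\mathbb R^2)}\lesssim\|a\|_{L^2(d\theta)}$. Applied on each circle, it bounds the $ae_k$ part by

$$\int\|a\|_{L^2(d\theta)}\,d\kappa\lesssim\Big(\int\rho^{-2}d\kappa\Big)^{1/2}\|Z\|_E\lesssim\varepsilon^{-1/2}\|Z\|_E .$$

Sobolev's inequality handles $\xi^\perp$. Its anisotropic form gives $\|q\|_6\lesssim\|\nabla_xq\|_2^{2/3}\|\partial_zq\|_2^{1/3}\lesssim\varepsilon^{-1/3}\|Z\|_E$.

Finally, put

$$\Omega=\mathbf 1_{\mathbb A}/\rho,\qquad b=(1+|k|)^{-3}\Big(\sigma^{-1}+\big(\varepsilon+\big||k|-2k_0\big|\big)^{-1/2}\Big).$$

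Then

$$\Omega*\Omega\lessapprox b,\qquad\|b\|_2\lessapprox1,\qquad\|b/\sigma\|_1\lessapprox1,\qquad\|b/\rho\|_2\lessapprox\varepsilon^{-1/2}.\tag{9}$$

For the first bound, use r = |k′| and s = |k−k′| as integration variables. The two mirror branches have total Jacobian

$$4rs\,\big[(|k|^2-(r-s)^2)\,((r+s)^2-|k|^2)\big]^{-1/2}.\tag{10}$$

Under Ω(r)Ω(s) dr ds, each of d = r−s and d = r+s−2k₀ has density ⪅ 1/(ε+|d|). Integrating the two square-root singularities against these densities gives the two terms of b. The other bounds follow by direct integration.

**Leading approximation.** Let $S=(\sqrt3M^2v^2/c)\,[\,p+f(\theta+\frac\pi3)f(\theta-\frac\pi3)\,]$. Solve

$$M\big(\partial_\tau^2+\nu+v^2y^2\big)\alpha(y,\theta,\tau)=S(\theta,\tau)$$

with zero initial data. The source is smooth and vanishes to all orders at τ = 0. One integration by parts in Duhamel's formula therefore bounds α and its θ and τ derivatives by C/(1+y²). The identity

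$$\int_{\mathbb R}\frac{\sin(\tau\sqrt{\nu+v^2y^2})}{\sqrt{\nu+v^2y^2}}\,dy=\frac\pi vJ_0(\sqrt\nu\,\tau)$$

and equation (2) give

$$\int\alpha\,dy=\frac{\sqrt3\,\pi Mv}{c}\,f.\tag{11}$$

Take a smooth cutoff ζ(κ), supported in 𝔸 and equal to one near κ = 0. Define Z₀ = (ξ₀,q₀) by

$$a_0=\zeta(\kappa)\,\alpha(\kappa/\varepsilon,\theta,\varepsilon t),\qquad\hat\xi_0=a_0e_k,\qquad\hat q_0=\partial_ta_0\,h_k^{-1}e_k .$$

From here until the proof of Theorem 1, every bound also holds after applying any power of $\varepsilon^{-1}\partial_t$ to the approximate quantities.

With $m=\mathbf 1_{\mathbb A}\,\varepsilon^2/\rho^2\le\varepsilon\Omega$, we have $[\hat\xi_0]\lesssim m$ and $[\hat q_0]\lesssim\varepsilon m$. Thus $\|Z_0\|_\infty\lesssim\varepsilon$ and $\|Z_0\|_E\lesssim\varepsilon^{3/2}$. Plancherel's theorem and (9) give $\|Z_0\|_Y\lessapprox\varepsilon$.

The central estimate, which contains no logarithm, is

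$$|\mathcal T(Z_0,V,V)|\lesssim\varepsilon\|V\|_\Sigma\|V\|_E\lesssim\|V\|_E^2 .\tag{12}$$

To prove it, note that ‖m‖₁ ≲ ε. The terms containing q₀ are then $O(\varepsilon^2\|V\|_\Sigma^2)$, which suffices by (7).

In the terms containing ξ₀, the two factors V have wave vectors whose sum lies in 𝔸. For two q components, at least one has σ ≳ 1, and Young's inequality gives (12). The same argument applies to two ξ components if one lies outside 𝔸.

If both lie in 𝔸, fix their radii. The length of their sum then varies with their relative angle at a rate bounded away from zero. The angular integral of m is therefore O(ε). Let N(κ) be the L²(dθ) norm of $[\hat V_\xi]$. Young's inequality on the circle bounds this contribution by

$$C\varepsilon\Big(\int N\,d\kappa\Big)^2\lesssim\varepsilon\|N\|_2\|\kappa N\|_2\lesssim\varepsilon\|V\|_\Sigma\|V\|_E .$$

The middle step is Cauchy–Schwarz with weight κ² + t², optimized over t. This proves (12).

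**Correction.** Consider the defect

$$F=\mathcal H_2'(Z_0)+\mathcal H_3'(Z_0)+\varepsilon^2(\psi_0W,0)-J^{-1}\partial_tZ_0 .$$

We claim that at each k

$$\|\hat F(k)\|_{E^*}\lessapprox\varepsilon^2b(k).\tag{13}$$

The linear terms cancel in the q component, which is therefore ⪅ ε³b by (9). Its weight in the dual norm is at most 1/ε. The ξ component is ⪅ ε²b in L²(dz). By (6), it remains to show that its projection on $e_k$ is ⪅ ε²ρ for k ∈ 𝔸.

The linear terms contribute

$$\langle e_k,h_k^{-1}e_k\rangle\,\partial_t^2a_0+\lambda(k)a_0=\varepsilon^2S+O(\varepsilon^2|\kappa|).$$

For the ξ₀² term use the variables r and s of (10). The triangle with sides |k|, r, s is non-degenerate. Its angles, the Jacobian and the z integrals are thus smooth functions of these three lengths. When all three equal k₀, the directions are θ ± π/3, the Jacobian is 4/√3, and the z integrals give −c. Replacing these functions by those values and dropping ζ costs at most

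$$C\varepsilon^3+C\iint\big(|\kappa|+|r-k_0|+|s-k_0|\big)\,m(r)\,m(s)\,dr\,ds\lessapprox\varepsilon^2\rho .$$

The q₀² term is O(ε⁴). Up to these errors, the quadratic and pulse terms add up to

$$-\frac{c\,\varepsilon^2}{\sqrt3\,\pi^2}\int\alpha(y,\theta+\tfrac\pi3)\,dy\int\alpha(y,\theta-\tfrac\pi3)\,dy+\varepsilon^2\!\int e\psi_0\hat W(k_0n_\theta)\,dz=-\varepsilon^2S,$$

where we used (11). This cancels the linear contribution and proves (13).

Let Z₁ solve $\partial_tZ_1=J(\mathcal H_2'(Z_1)+F)$ with zero data. At fixed k, the quantity $K_1=\mathcal H_2(\hat Z_1)+\mathrm{Re}\langle\hat F,\hat Z_1\rangle$ has derivative $\mathrm{Re}\langle\partial_t\hat F,\hat Z_1\rangle$. By (7),

$$\big|\partial_t\|\hat Z_1\|_2^2\big|\lesssim\varepsilon^{-1}\|\hat Z_1\|_E\big(\|\hat Z_1\|_E+\|\hat F\|_{E^*}\big).$$

Gronwall's inequality for $K_1+\frac12A_0\varepsilon^2\|\hat Z_1\|_2^2$, over times t ≤ τ₂/ε, gives

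$$\|\hat Z_1(k)\|_E\lessapprox\varepsilon^2b(k).$$

Time derivatives obey the same estimate, because F vanishes to all orders at t = 0. In particular $\|Z_1\|_E\lessapprox\varepsilon^2$, and (8) gives $\|Z_1\|_Y\lessapprox\varepsilon^{11/8}$.

Split Z₁ = P + Q + D. Here P is its ξ component on 𝔸, Q is its q component on |k| ≤ k₀/10, and D is the rest. By (6) and (9),

$$[\hat P]\lessapprox\varepsilon^2\Omega,\qquad\|P\|_2\lessapprox\varepsilon^{3/2},\qquad\int[\hat Q]\,d^2k\lessapprox\varepsilon^2,\qquad\|D\|_2\lessapprox\varepsilon^2 .$$

In 𝒯, Q couples a ξ component and a q component whose wavenumbers differ by at most k₀/10. One of the corresponding weights ρ, σ is therefore ≳ 1. Using Hölder's inequality and (8) for P + D, we obtain

$$|\mathcal T(Q,V,V')|\lessapprox\varepsilon\|V\|_E\|V'\|_E,\qquad|\mathcal T(Z_1,V,V')|\lessapprox\varepsilon^{1/4}\|V\|_E\|V'\|_E .\tag{14}$$

**Residual.** The sum $Z_a=Z_0+Z_1$ satisfies $\partial_tZ_a=J(\mathcal H'(Z_a)-R)$, with

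$$R=\mathcal T(Z_0,Z_1,\cdot)+\tfrac12\mathcal T(Z_1,Z_1,\cdot)+\mathcal R'(Z_a)+\varepsilon^2WZ_a .$$

Test R against V with $\|V\|_E=1$, so that $\|V\|_Y\lesssim\varepsilon^{-5/8}$.

- The last two terms, and every term containing D, are ⪅ $\varepsilon^3\varepsilon^{-5/8}$ by Hölder's inequality.
- The remaining terms containing Q are ⪅ $\varepsilon\cdot\varepsilon^{3/2}$ by (14).
- The products ξ₀P and PP have Fourier transforms ⪅ ε³b and pair with $V_\xi$. They contribute ⪅ $\varepsilon^3\|b/\rho\|_2\lessapprox\varepsilon^{5/2}$.
- The product q₀P is ⪅ ε⁴b and pairs with $V_q$. It contributes ⪅ ε³.

Hence, for small ε,

$$\|R\|_{E^*}+\varepsilon^{-1}\|\partial_tR\|_{E^*}\le\delta:=\varepsilon^{2.35},$$

since 2.35 < 19/8.

**Proof of Theorem 1.** The error $X=Z-Z_a$ starts from zero and obeys $\partial_tX=JK'(X)$, where

$$K(X,t)=\mathcal H(Z_a+X)-\mathcal H(Z_a)-\mathcal H'(Z_a)X+\langle R,X\rangle .$$

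Consider times at which $\|X\|_E\le\varepsilon^{7/3}$. By (8),

$$|\mathcal T(X,X,V)|\lesssim\varepsilon^{-9/4}\|X\|_E^2\|V\|_E\le\varepsilon^{1/12}\|X\|_E\|V\|_E .$$

The contribution of ℛ to K is ⪅ $\varepsilon^2\|X\|_Y^2\lesssim\varepsilon^{3/4}\|X\|_E^2$. The pulse contributes $O(\varepsilon^2\|X\|_2^2)$.

Now use (14), the first inequality in (12), and $\|X\|_\Sigma\lesssim\|X\|_2+\|X\|_E$. For a large constant A they give

$$\mathcal E:=K+A\varepsilon^2\|X\|_2^2+A\delta^2\ge\tfrac14\|X\|_E^2+\delta^2 .$$

By the energy identity, dK/dt equals the explicit time derivative

$$\tfrac12\mathcal T(\partial_tZ_a,X,X)+\big[\mathcal R'(Z_a+X)-\mathcal R'(Z_a)-\mathcal R''(Z_a)X\big]\partial_tZ_a+\tfrac12\varepsilon^3\!\int\partial_\tau W|X|^2+\langle\partial_tR,X\rangle .$$

The same bounds show that this is O(εℰ). They also give $\|K'(X)\|_{E^*}\lesssim\|X\|_E+\delta$, after polarizing (12). Then (7) yields $\varepsilon^2\partial_t\|X\|_2^2\lesssim\varepsilon\mathcal E$.

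Thus dℰ/dt ≲ εℰ, and $\|X\|_E\lesssim\delta\ll\varepsilon^{7/3}$. By continuity, the solution and this bound extend to t = τ₂/ε.

Finally, $\delta n=\int(2\psi_0\xi+|Z|^2)\,dz$. We have $\|Z_1\|_6+\|X\|_6\lessapprox\varepsilon^{3/2}$ and $\|Z\|_4^2\lessapprox\varepsilon^2$, so only ξ₀ contributes at order ε. Substitute κ = εy in its Fourier integral. Dominated convergence and (11) give (3). ∎

**Proof of Theorem 2.** Put $f_j=f(\theta+2\pi j/3)$, and likewise $p_j$. The Laplace transform of the kernel in (2) is $(s^2+\nu)^{-1/2}$. Inverting the convolution gives, for {j,k,l} = {1,2,3},

$$f_j'=\overline{f_kf_l}+G_j,\qquad G_j=p_j-\beta*f_j,\qquad\beta(\tau)=\sqrt\nu\,J_1(\sqrt\nu\,\tau)/\tau .\tag{15}$$

Define

$$N_j=|f_j|^2,\quad\|f\|^2=\sum_jN_j,\quad\Phi=f_1f_2f_3,\quad\ell=2+\int_0^\tau\|f\|\,ds,\quad w=\|f\|/\ell .$$

On a bounded time interval |G| ≲ ℓ, and

$$N_j'=2\,\mathrm{Re}\,\Phi+O(\|f\|\ell),\qquad\Phi'=\sum_{k<l}N_kN_l+O(\|f\|^2\ell).\tag{16}$$

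Since ℓ′ = ‖f‖, integration gives $|N_j-N_k|\lesssim\ell^2$ and $|\mathrm{Im}\,\Phi|\lesssim\ell^3\max_{[0,\tau]}w$.

If w stays bounded, ℓ grows at most exponentially and there is no explosion. Consider instead a time at which w is large and equals its running maximum. There

$$N_j=\tfrac13\|f\|^2\big(1+O(w^{-2})\big),\qquad\mathrm{Im}\,\Phi=O(w^{-2}\|f\|^3).$$

Using $|\Phi|^2=N_1N_2N_3$ in (16), we find

$$\|f\|'=\|f\|^2\big(\pm3^{-1/2}+O(w^{-2})\big),\qquad w'/w=\|f\|\big(\pm3^{-1/2}-1/\ell+O(w^{-2})\big),$$

where ± is the sign of Re Φ. At a running maximum w′ ≥ 0, so the sign is +. Then w′ > 0, because ℓ ≥ 2.

Hence, once w exceeds a fixed large level, it keeps increasing and all these estimates persist. In particular $(\sqrt3/\|f\|)'=-1+O(w^{-2})$, so the solution explodes.

With s = T(θ) − τ, it follows that ‖f‖ is comparable to 1/s and ℓ ≲ 1 + |log s|. Thus w⁻² = O(s). The phase velocities $(-\mathrm{Im}\,\Phi+O(\|f\|\ell))/N_j$ are bounded, and arg Φ → 0. Therefore

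$$f_j=\frac{e^{i\varphi_j(\theta)}}{T(\theta)-\tau}+O(1),\qquad\varphi_1+\varphi_2+\varphi_3\in2\pi\mathbb Z .\tag{17}$$

Crossing the fixed level is an open condition on (θ,ν,p), and the errors are locally uniform. So explosion is an open condition, and T and the $\varphi_j$ are continuous where T is finite.

We next show that the exploding directions dominate the angular integral. Differentiate (15) in θ. By (17), the linearization of its quadratic term has norm at most 2/s + O(1). The quantity $H=s^2\|\partial_\theta f\|$ thus satisfies $H'\lesssim1+\max_{[0,\tau]}H$ and stays bounded.

It follows that $|\partial_\theta\|f\|^{-1}|\lesssim1$ near $(\theta_*,T_*)$. Letting $\tau\uparrow T_*$ gives $T(\theta)-T_*\lesssim|\theta-\theta_*|$. On a small arc I around $\theta_*$, we conclude that

$$\mathcal A(\tau):=\int_I\frac{d\theta}{T(\theta)-\tau}\longrightarrow\infty .\tag{18}$$

Away from the six angles $\theta_*+j\pi/3$, f stays bounded up to $T_*$ by compactness. By (17) and (18), f dθ/𝒜 therefore converges weakly to six point masses. Their weights are $e^{\pm i\varphi_j(\theta_*)}$, in the directions $\pm k_j$.

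The phases sum to zero modulo 2π and $\sum_jk_j=0$. Hence there is an x₀ with $\varphi_j\equiv-k_j\cdot x_0$ for all j. Inserting this in (3) gives (4). ∎

**Proof of Theorem 3.** The map W ↦ p is continuous, linear and onto the smooth functions supported in 0 ≤ τ ≤ τ₁ with $p(\theta+\pi)=\overline{p(\theta)}$. It is therefore open, and we may work with p. Functions p that vanish near τ = 0 and τ = τ₁ are dense.

(a) Openness was proved above. For an exploding p of this kind, choose a minimizer $\theta_*$ and put $d(\theta)=1+\cos6(\theta-\theta_*)$. Replace p(θ,τ) by p(θ,τ + ηd(θ)), with η > 0 small. Each set of six directions is merely shifted in time, so T becomes T − ηd. This function has a unique minimum modulo π/3, which proves density.

By continuity of T, the condition that the set of minimizers has diameter less than 1/n modulo π/3 is open. Intersecting over n gives a $G_\delta$ set.

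(b) For ν = 0 and τ ≥ τ₁ we have G = 0, and (15) is the classical explosive three-wave system [20]. By (16), Im Φ and the differences $N_j-N_k$ are conserved, while $(\mathrm{Re}\,\Phi)'\ge3|\Phi|^{4/3}$. The solution thus explodes unless Φ(θ,τ₁) is real and non-positive for every θ.

Suppose that p vanishes near τ₁ and does not explode. Interpolate smoothly, just before τ₁, between f and a neighbouring unforced solution, and define the new p by (15). This realizes any small change of f(·,τ₁) by a small change of p. We can therefore make Im Φ ≠ 0 somewhere, which proves density.

Put N = ‖f‖²/3 and $d_j=N_j-N$, so that $\sum_jd_j=0$. Then

$$N'^2=4(N+d_1)(N+d_2)(N+d_3)-4(\mathrm{Im}\,\Phi)^2,$$

which is the Weierstrass equation, possibly degenerate. The time T(θ) is the next pole of its solution. The equation for $N^{-1/2}$ is regular at zero, so T is smooth in θ. Expanding T to second order in (18) gives the stated gain.

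(c) The product $\Pi(\theta)=\prod_jp_0(\theta+2\pi j/3)$ satisfies $\Pi(\theta+\pi/3)=\overline{\Pi(\theta)}$. It is therefore real at some angle, and positive there for one sign of W.

At that angle, constant phases summing to zero can be removed from the three amplitudes. Equation (2) then has non-negative sources, and its kernel is at least 1 because ν ≤ 0. By monotone iteration, its solution dominates the solution for ν = 0. The latter either explodes during the pulse or has Φ(τ₁) > 0, and then explodes by (b). ∎
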